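\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oc}{\overline{\Omega}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Global uniqueness and arbitrary bifurcation diagrams]{Global uniqueness and arbitrary bifurcation diagrams for the logistic elliptic equation with coastal fishery harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35J65, 35B32, 35B35, 35B25, 35A02, 92D40}
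\keywords{logistic elliptic equation, nonlinear boundary condition, global uniqueness, exact multiplicity, convex domain, Robin problem, sub and supersolutions}

\begin{abstract}
We consider the equation $-\Delta u=u(1-u^{p-1})$ in $\Omega\subset\R^N$ with the harvesting condition $\frac{\partial u}{\partial\nu}=-\lambda u^q$ on $\partial\Omega$, where $0<q<1<p$. Umezu asked whether the positive solution is unique for every $\lambda>0$ when the smallest Dirichlet eigenvalue satisfies $\lambda_\Omega<1$. We prove that it is if $\Omega$ satisfies an interior ball condition whose radius depends only on $N,p,q$. Without this condition, arbitrary bifurcation diagrams occur, even in convex domains. For every $N\geq2$, all $p,q$ and every prescribed $\lambda_\Omega<1$, there is a uniformly convex domain for which the whole positive solution set over an interval of $\lambda$ is one arc, and this arc is, after rescaling, $C^1$ close to a curve given in advance. In particular, every odd number is the exact number of positive solutions in some convex domain. The construction also gives arbitrarily many stable solutions of the bistable equation with a linear Robin condition in convex planar domains.
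\end{abstract}

\maketitle

\section{Introduction and main results}

Given a smooth bounded domain $\Omega\subset\R^N$, we are concerned with the problem
\begin{align}\label{p}
\begin{cases}
-\Delta u=u(1-u^{p-1}) & \mbox{ in }\Omega,\\
u\geq0 & \mbox{ in }\Omega,\\
\frac{\partial u}{\partial\nu}=-\lambda u^q & \mbox{ on }\partial\Omega,
\end{cases}
\end{align}
in which
\begin{itemize}
\item the exponents satisfy $0<q<1<p$, with no upper bound on $p$;
\item $\lambda\geq0$ is the bifurcation parameter;
\item $\nu$ denotes the outward unit normal.
\end{itemize}
For $p=2$ it describes a stock of fish in a lake $\Omega$ that is harvested along the coast with effort $\lambda$ (\cite{GUU19}). By a \textit{positive solution} we mean a bounded weak solution $u\not\equiv0$. Boundedness is automatic for subcritical $p$, and the test function $(u-1)^+$ shows that $u\leq1$. Stability is understood in the linearized sense of \eqref{lin} below.

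The positive solution set of \eqref{p} was investigated by Umezu \cite{Um1,Um2,Um3}, for subcritical $p$, in terms of the smallest Dirichlet eigenvalue $\lambda_\Omega$ of $-\Delta$. When $\lambda_\Omega>1$, a bounded continuum of solutions joins $(\lambda,u)=(0,1)$ to $(0,0)$, and a $\supset$ shaped diagram is suggested in \cite{Um1}. When $\lambda_\Omega<1$, a positive solution exists for all $\lambda$, and it is unique if $\lambda$ is small (\cite{Um1}) or large (\cite{Um2}). The case $\lambda_\Omega=1$ is treated in \cite{Um2,Um3}. These works leave open the shape of the solution set for intermediate $\lambda$. In particular, \cite[Remark 1.2]{Um2} asks whether $\lambda_\Omega<1$ implies uniqueness for \textit{all} $\lambda>0$.

We show that the answer depends on the presence of narrow bays. Our first result gives global uniqueness in lakes that have none.

\begin{theorem}\label{th1}
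Let $N\geq1$ and $0<q<1<p$. There exists $R_0=R_0(N,p,q)$ with the following property. If every point of $\partial\Omega$ lies on the boundary of a ball of radius $R_0$ contained in $\Omega$, then \eqref{p} has {\rm exactly one} positive solution $u_\lambda$ for every $\lambda\geq0$. It is asymptotically stable, and $\lambda\mapsto u_\lambda$ is smooth and strictly decreasing.
\end{theorem}

\begin{rem}
Any radius satisfying the one-dimensional criterion \eqref{crit} can serve as $R_0$. No exterior curvature bound is required, so the lake may contain arbitrarily small islands.
\end{rem}

Our second and principal result shows that the ball condition cannot be replaced by convexity together with smallness of $\lambda_\Omega$. In fact, these two properties put no restriction on the local shape of the diagram. We prescribe the shape by a function
\begin{align}\label{h}
h\in C^1([0,1]),\quad h(0)=1,\quad h(1)=-1,\quad |h|<1\mbox{ in }(0,1),\quad h'(0),h'(1)<0.
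\end{align}
Up to affine changes of the two variables, every $C^1$ function on a compact interval is a restriction of such an $h$. We call $\Omega$ \textit{uniformly convex} if it is convex and all principal curvatures of $\partial\Omega$ are positive.

\begin{theorem}\label{th2}
Let $N\geq2$, $0<q<1<p$ and $0<\beta<1$. Let $h$ satisfy \eqref{h}, and let $\eta>0$. Then there exist a smooth, bounded, uniformly convex domain $\Omega\subset\R^N$ with $\lambda_\Omega=\beta$ and numbers $0<\lambda_-<\lambda_+$ such that the set of {\rm all} positive solutions of \eqref{p} with $\lambda_-\leq\lambda\leq\lambda_+$ is a smooth arc
\[
\cS=\{(\lambda(s),u_s):0\leq s\leq1\},\qquad \lambda(0)=\lambda_+,\quad\lambda(1)=\lambda_-,
\]
with the following properties:
\begin{enumerate}
\item[(i)] $\displaystyle\Big\|\frac{2\lambda(\cdot)-\lambda_+-\lambda_-}{\lambda_+-\lambda_-}-h\Big\|_{C^1([0,1])}<\eta$;
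\item[(ii)] $u_s$ is asymptotically stable if $\lambda'(s)<0$, and unstable if $\lambda'(s)>0$;
\item[(iii)] $s\mapsto u_s(X_*)$ is strictly increasing for some fixed point $X_*\in\Omega$.
\end{enumerate}
\end{theorem}

Taking $h$ with exactly $2k+1$ zeros, all of them simple, we obtain an exact multiplicity result.

\begin{cor}\label{cor1}
Let $N,p,q,\beta$ be as in Theorem \ref{th2}, and let $k\geq1$. There is a smooth, bounded, uniformly convex domain with $\lambda_\Omega=\beta$ in which, for all $\lambda$ in some interval, \eqref{p} has {\rm exactly} $2k+1$ positive solutions. Of these, $k+1$ are asymptotically stable and $k$ are unstable.
\end{cor}

The phenomenon is tied neither to $\lambda_\Omega<1$ nor to the failure of the Lipschitz condition. Consider more generally
\begin{align}\label{gp}
\begin{cases}
-\Delta u=f(u),\quad 0\leq u\leq1 & \mbox{ in }\Omega,\\
\frac{\partial u}{\partial\nu}=-\lambda g(u) & \mbox{ on }\partial\Omega,
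\end{cases}
\qquad g(t)=t^q,\quad 0<q\leq1.
\end{align}
Let $F,G$ be the primitives of $f,g$ that vanish at $0$, and put $\kappa=\sup_{(0,1]}F/G$. We assume:
\begin{enumerate}
\item[(H1)] $f\in C^{1+\theta}([0,1])\cap C^\infty((0,1])$ for some $\theta>0$, $f(0)=f(1)=0$, and $F(1)>0$;
\item[(H2)] $(f/g)'>0$ in $(0,t_*)$ and $(f/g)'<0$ in $(t_*,1]$ for some $t_*\in(0,1)$;
\item[(H3)] if $q=1$, then $f'(0)<\kappa/2$.
\end{enumerate}
These hold for \eqref{p}. They also hold for $f(t)=t(t-a)(1-t)$ with $0<a<\frac12$ and $q=1$.

\begin{theorem}\label{th3}
Assume {\rm (H1)--(H3)}. Let $N\geq2$ and $\beta,\eta>0$, and let $h$ satisfy \eqref{h}. Then there exist a smooth, bounded, uniformly convex domain $\Omega\subset\R^N$ with $\lambda_\Omega=\beta$, numbers $0<\lambda_-<\lambda_+<\eta$, and a smooth arc $\cS$ of positive solutions of \eqref{gp} satisfying {\rm (i)--(iii)} of Theorem \ref{th2}. The arc is a connected component of the set of positive solutions with $\lambda\in[\lambda_-,\lambda_+]$, and it contains the maximal solution for each such $\lambda$. For problem \eqref{p}, it is joined to $(0,1)$ by a continuum of positive solutions.
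\end{theorem}

Thus, for $\lambda_\Omega>1$, the component of $(0,1)$ for \eqref{p} need not be $\supset$ shaped, and it can have any number of turning points. Another special case is the following.

\begin{cor}\label{cor2}
Let $N\geq2$, $0<a<\frac12$ and $k\geq1$. There exist a smooth, bounded, uniformly convex domain and an arbitrarily small $\lambda>0$ for which the Robin problem
\[
-\Delta u=u(u-a)(1-u)\ \mbox{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}+\lambda u=0\ \mbox{ on }\partial\Omega
\]
has at least $k$ asymptotically stable positive solutions.
\end{cor}

For $\lambda=0$, the theorem of Casten and Holland \cite{CH78} and Matano \cite{Ma79} says that the only stable solutions in a convex domain are the constants $0$ and $1$. By Corollary \ref{cor2}, no bound on the number of stable solutions survives under weak absorption at the boundary.

Multiplicity caused by the domain is classical for dumbbells (\cite{Ma79,Da88,CS99}). For convex domains, the closest result known to us is due to Cabr\'e, C\'onsul and Kurzke \cite{CCK26}. They construct arbitrarily many stable \textit{harmonic} functions with a balanced bistable boundary reaction in convex planar domains, by means of boundary vortices; see also \cite{So26}. Here the boundary condition is monotone, the mechanism is different, and the solution set is determined exactly. Stable solutions of Robin problems are studied in \cite{BMMP16}. Dancer and Pol\'a\v{c}ik \cite{DP99} realize prescribed dynamics by choosing both the domain and the nonlinearity, whereas our nonlinearities are fixed. Uniqueness in large domains under linear boundary conditions is treated in \cite{Da86,BG23}.

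The proof of Theorems \ref{th2} and \ref{th3} starts from two known ideas. One is the reduction of a thin domain to an ordinary differential equation (Hale and Raugel \cite{HR92}). The other is the solvability condition that locates a transition layer in a heterogeneous medium (\cite{AMP87,HS88}; see also \cite{Ya82}). In a thin channel, growth and harvesting combine into a bistable reaction. The effort that holds a front at position $s$ is then a convolution of the width profile of the channel with a kernel. Convexity forces the profile to be concave, which looks like a severe restriction. Our main observation is that the kernel changes sign, so that its Laplace transform has a positive zero $\zeta_0$. The strictly concave profile $-e^{\zeta_0x}$ therefore exerts no force on any front. Adding a large multiple of it makes a profile concave without changing the reduced equation.

Ecologically, Theorem \ref{th1} says that the stock in a lake without narrow bays responds smoothly and reversibly to the effort. If instead $h$ in Theorem \ref{th2} has $k$ local maxima of decreasing heights, the maximal steady state jumps down at least $k$ times as the effort grows. Hence $\lambda_\Omega<1$ rules out extinction, but not a cascade of abrupt losses in a bay. We point out that our domains are very elongated and that the interval $[\lambda_-,\lambda_+]$ is short and close to $0$. We do not determine the diagram outside this interval, nor the least possible $R_0$.

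\begin{description}
\item[Notation] We write $n=N-1$ and $t^\pm=\max\{\pm t,0\}$, and we fix $M>\max_{[0,1]}|f'|$. The letters $c,C$ stand for positive constants that may vary. From Section \ref{sec:front} on, points of $\R^N$ are written $X=(x,y)\in\R\times\R^n$.
\end{description}

Section \ref{sec:pre} collects comparison tools, and Section \ref{sec:uniq} proves Theorem \ref{th1}. In Section \ref{sec:front} we design the profile of the channel. In Section \ref{sec:bar} we build the domain and locate the solutions between sub and supersolutions. Section \ref{sec:curve} analyzes the linearized problem and proves Theorems \ref{th2} and \ref{th3}.

\section{Positivity and the method of sub and supersolutions}\label{sec:pre}

This section concerns \eqref{gp}. Boundary positivity for \eqref{p} with $\lambda_\Omega<1$ was obtained in \cite{Um2}; we need it in general.

\begin{lem}\label{lem:reg}
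For $\lambda$ in a bounded set, the positive solutions are bounded in $C^{1+\theta}(\Oc)$ for some $\theta>0$. Each of them is smooth and positive in $\Oc$, and satisfies $u<1$ in $\Oc$ if $\lambda>0$.
\end{lem}

\begin{proof}
By \cite[Theorem 2]{Li88}, bounded weak solutions of a conormal problem with bounded right-hand side and H\"older continuous boundary nonlinearity are bounded in $C^{1+\theta}(\Oc)$. Since $-\Delta u+Mu\geq0$, we have $u>0$ in $\Omega$. At a boundary zero, Hopf's lemma would give $\partial_\nu u<0$, while the boundary condition gives $\partial_\nu u=0$. Hence $u>0$ in $\Oc$, and smoothness follows by bootstrap. The maximum principle applied to $1-u$ gives the last assertion.
\end{proof}

Thus the problem is smooth near each positive solution, and on the positive solution set the topologies of $C(\Oc)$ and $C^{2+\theta}(\Oc)$ agree. Set $\cL_u\varphi=-\Delta\varphi-f'(u)\varphi$ and $\cB_u\varphi=\partial_\nu\varphi+\lambda g'(u)\varphi$. Let $\gamma_1$ be the smallest eigenvalue of
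\begin{align}\label{lin}
\cL_u\varphi=\gamma\varphi\ \mbox{ in }\Omega,\qquad \cB_u\varphi=\gamma\varphi\ \mbox{ on }\partial\Omega,
\end{align}
with eigenfunction $\varphi_1>0$ in $\Oc$. As in \cite{Um1}, $u$ is \textit{asymptotically stable} if $\gamma_1>0$ and \textit{unstable} if $\gamma_1<0$.

A Lipschitz function $\underline u:\Oc\to[0,1)$, $\underline u\not\equiv0$, is called a \textit{lower barrier} if, at each point $X$ with $\underline u(X)>0$, it is touched from below by a $C^2$ function $\chi$ such that
\[
(\Delta\chi+f(\chi))(X)>0\ \mbox{ if }X\in\Omega,\qquad (\partial_\nu\chi+\lambda g(\chi))(X)<0\ \mbox{ if }X\in\partial\Omega.
\]
An \textit{upper barrier} $\overline u:\Oc\to(0,1]$ is defined by reversing the inequalities and touching from above at the points where $\overline u<1$. A lower barrier remains one when $\lambda$ decreases, and an upper barrier when $\lambda$ increases.

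For $v\in C(\Oc)$ with $0\leq v\leq1$, let $\cT_\lambda v$ be the unique weak solution of the monotone problem
\[
-\Delta u+Mu=f(v)+Mv\ \mbox{ in }\Omega,\qquad\partial_\nu u=-\lambda|u|^{q-1}u\ \mbox{ on }\partial\Omega.
\]
This map preserves order and the bounds $0\leq v\leq1$. It is continuous and compact in $(\lambda,v)$, and its fixed points are the solutions of \eqref{gp}. The iterates $\cT_\lambda^k1$ decrease to the maximal solution.

\begin{lem}\label{lem:bar}
Let $\lambda>0$.
\begin{enumerate}
\item[(i)] A positive solution that lies above a lower barrier lies strictly above it in $\Oc$. Hence, if it lies above one member of a continuous path of lower barriers, it lies strictly above all members. The analogous statements hold for upper barriers.
\item[(ii)] If $\underline u\leq\overline u$ are barriers, then $\cT_\lambda$ maps the order interval $[\underline u,\overline u]$ into itself and has a fixed point there. If all these fixed points are asymptotically stable, there is only one.
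\end{enumerate}
\end{lem}

\begin{proof}
(i) At a contact point we have $\underline u>0$, and $u-\chi$ has a local minimum equal to zero. This contradicts the strict inequalities for $\chi$. So the set of parameters of the path for which $u$ lies above the barrier is both closed and open. This is Serrin's sweeping principle.

(ii) The function $u=\cT_\lambda\underline u$ belongs to $C^2(\Omega)\cap C^1(\Oc)$. Suppose that $\underline u-u$ has a positive maximum. At the maximum point we get either $0\leq-\Delta(\chi-u)<-M(\underline u-u)<0$ or $0\leq\partial_\nu(\chi-u)<\lambda(g(u)-g(\chi))\leq0$. Hence $\cT_\lambda\underline u\geq\underline u$, and similarly $\cT_\lambda\overline u\leq\overline u$. The fixed point index of $\cT_\lambda$ on the convex set $[\underline u,\overline u]$ is therefore $1$ (\cite{Am76}).

At an asymptotically stable fixed point $u$, the derivative $\cT_\lambda'(u)$ is a positive operator, and $\cT_\lambda'(u)\varphi_1<\varphi_1$ in $\Oc$ by the maximum principle. Its norm with respect to $\sup|v|/\varphi_1$ is thus less than $1$. So $u$ is isolated and has index $1$. Additivity of the index completes the proof.
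\end{proof}

\section{Global uniqueness via comparison with a ball}\label{sec:uniq}

In this section $f(t)=t-t^p$ and $0<q<1$. Let $R$ be so large that $\lambda_{B_R}<1$. Let $V=V_R(r)$ be the unique positive solution of $-\Delta V=f(V)$ in $B_R$ with $V=0$ on $\partial B_R$ (\cite{BO86}). It is radial, and $V'<0$ in $(0,R]$. Let $\Psi$ solve
\[
\Psi''+\frac nr\Psi'+f'(V)\Psi=0,\qquad\Psi(0)>0,\quad\Psi'(0)=0.
\]
The identity $(r^n(\Psi'V-\Psi V'))'=(p-1)r^nV^p\Psi$ shows that $\Psi/V$ is increasing and that $\Psi>0$ in $[0,R]$. Our criterion is
\begin{align}\label{crit}
\sigma(R):=\frac{\Psi'(R)}{\Psi(R)V'(R)}\leq\frac q{1-q}.
\end{align}

\begin{lem}\label{lem:sigma}
$\sigma(R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
By comparison, $V_R$ increases with $R$, and $V_R(R-t)\geq V_t(0)$ for large $t\leq R$. The limit of $V_R$ is therefore a nonincreasing radial solution that attains its minimum at the origin. So it equals $1$, and $V_t(0)\to1$. Fix $t_0$ such that $f'(V_R)<0$ in $[0,R-t_0]$ for all $R>t_0$. Then $\Psi$ is increasing in that interval. Normalize $\max\Psi=1$, the maximum being attained in $[R-t_0,R]$.

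Along subsequences, $V_R(R-t)\to\Theta(t)$ and $\Psi(R-t)\to\psi(t)$ in $C^1_{\rm loc}([0,\infty))$. Here $\Theta''+f(\Theta)=0$, $\Theta(0)=0$ and $\Theta(\infty)=1$, while $\psi$ is a bounded nonzero solution of $\psi''+f'(\Theta)\psi=0$. Since $f'(1)<0$, $\psi$ is a multiple of $\Theta'$. Thus $\sigma(R)\to\Theta''(0)/\Theta'(0)^2=0$.
\end{proof}

\begin{prop}\label{prop:stable}
Suppose that $\Omega$ satisfies the interior ball condition with a radius $R$ for which \eqref{crit} holds. Then every positive solution of \eqref{p} with $\lambda>0$ is asymptotically stable.
\end{prop}

\begin{proof}
Put $k_q=q/(1-q)$, normalize $\Psi(R)=1$, and set $\psi_0=\Psi-k_qV$. We have
\[
(r^n\psi_0')'=r^nf(V)\Big(k_q-\frac{Vf'(V)}{f(V)}\cdot\frac\Psi V\Big).
\]
Both quotients increase with $r$, and the second is positive. So the right-hand side changes sign at most once, from positive to negative. Since $\psi_0'(0)=0$, and $\psi_0'(R)\geq0$ by \eqref{crit}, the function $\psi_0$ is nondecreasing.

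Let $B_R(Y)\subset\Omega$, and regard $V,\Psi,\psi_0$ as functions of $|X-Y|$. Sweeping with the subsolutions $tV$, $0<t\leq1$, gives $u>V$ in $\overline{B_R(Y)}$. Hence $\psi_Y:=k_qu+\psi_0=\Psi+k_q(u-V)$ is positive there. By the strict concavity of $f$,
\begin{align}\label{Lpsi}
\cL_u\psi_Y=(f'(V)-f'(u))\Psi+k_q\{f(u)-f(V)-f'(u)(u-V)\}>0\quad\mbox{in }B_R(Y).
\end{align}
At a point of $\partial B_R(Y)\cap\partial\Omega$ we have
\begin{align}\label{Bpsi}
\cB_u\psi_Y=\psi_0'(R)+\lambda qu^{q-1}(1-u)>0.
\end{align}

Let $d$ be the distance to $\partial\Omega$, and set $\psi=k_qu+\psi_0((R-d)^+)$ in $\Oc$. Since $(R-d(X))^+\leq|X-Y|$, we have $\psi\leq\psi_Y$ in $\overline{B_R(Y)}$. For each $X_0\in\Oc$, equality holds at $X_0$ for a suitable $Y$. Indeed, take $Y=X_0$ if $d(X_0)\geq R$, and otherwise take the center of the interior ball at a boundary point nearest to $X_0$. In particular $\psi>0$. Moreover, $X_0\in B_R(Y)$ unless $X_0\in\partial\Omega$.

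Assume that $\gamma_1\leq0$. Let $\Lambda=\max\varphi_1/\psi$ be attained at $X_0$, and choose $Y$ as above. Then $\Lambda\psi_Y-\varphi_1$ is nonnegative in $\overline{B_R(Y)}$ and vanishes at $X_0$. This contradicts \eqref{Lpsi} if $X_0\in\Omega$, and \eqref{Bpsi} if $X_0\in\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{lem:sigma}, choose $R_0$ satisfying \eqref{crit}. For $\lambda=0$ we have $\int_\Omega f(u)=0$, so the only positive solution is $u=1$, and it is asymptotically stable. Every positive solution exceeds $V$ in a fixed ball. By Lemma \ref{lem:reg}, the positive solution set over any interval $[0,\Lambda]$ is therefore compact. By Proposition \ref{prop:stable} and the implicit function theorem, it is locally a smooth graph over $\lambda$. So the number of solutions does not depend on $\lambda$, and it equals $1$. Finally, $\dot u=\partial_\lambda u_\lambda$ satisfies $\cL_u\dot u=0$ and $\cB_u\dot u=-u^q<0$. Since $\gamma_1>0$, we conclude that $\dot u<0$.
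\end{proof}

\section{Fronts in a channel with a concave profile}\label{sec:front}

From now on we assume (H1)--(H3) and $n\geq1$. The function $fG/g-F$ has derivative $(f/g)'G$, tends to $0$ at $0$, and is negative at $1$. Hence $F/G$ increases strictly on $(0,m]$ and decreases strictly on $[m,1]$ for some $m\in(t_*,1)$. Put $W=\kappa G-F$ and $l_0=\lim_{t\to0}f/g$. Then $l_0<\kappa/2$, since $l_0=0$ for $q<1$, and
\[
W>0\mbox{ in }(0,1]\setminus\{m\},\qquad W(m)=W'(m)=0<W''(m),\qquad W'/g\to\kappa-l_0\mbox{ as }t\to0.
\]
The \textit{front} is the solution $U\in C^2(\R)$ of
\[
U'=-\sqrt{2W(U)},\qquad U(0)=m/2.
\]
It satisfies $U''=W'(U)$ and tends exponentially to $m$ at $-\infty$. It is positive exactly on an interval $(-\infty,z_1)$, where $U'<0$. If $q<1$, then $z_1<\infty$, and we put $\zeta_*=\infty$. If $q=1$, then $z_1=\infty$, and $U^2$ is comparable to $e^{-\zeta_*z}$ at $+\infty$, where $\zeta_*=2\sqrt{\kappa-f'(0)}$. In both cases the inverse $Z:(0,m)\to(-\infty,z_1)$ of $U$ satisfies
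\begin{align}\label{Z}
Z(t)\leq C(1+|\log t|).
\end{align}

A \textit{profile} is a smooth function $\omega$ on $\R$ such that $\omega'<0$, $\omega''\leq0$, $\omega''=0$ near $+\infty$, and $\omega-\omega_0,\omega',\omega''$ decay exponentially at $-\infty$ for some constant $\omega_0$. We shall work in a channel of radius approximately $\e w(x)$, with
\begin{align}\label{scal}
w=1+\delta\omega,\qquad\lambda=\frac{\e\kappa_\tau}n,\qquad\kappa_\tau=\kappa(1+\delta\tau),\qquad|\tau|\leq1.
\end{align}
As $\e\to0$, problem \eqref{gp} reduces (see Lemma \ref{lem:thin}) to
\begin{align}\label{red}
\cR_\tau[v]:=v''+n\frac{w'}wv'+f(v)-\frac{\kappa_\tau}wg(v)=0.
\end{align}
For small $\delta$, a solution close to $U(\cdot-s)$ will turn out to require $\tau\approx H(s)$, where
\begin{align}\label{H}
H(s)=\frac1{\kappa G(m)}\int_\R\big\{\kappa\,\omega(s+z)g(U)|U'|-n\,\omega'(s+z)U'^2\big\}\,dz.
\end{align}
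An integration by parts gives
\[
H(s)=\omega_0+\int_\R\omega'(s+z)K(z)\,dz,\qquad K=\frac{\kappa G(U)-nU'^2}{\kappa G(m)}.
\]

\begin{lem}\label{lem:K}
There is $z_0<z_1$ such that $K>0$ in $(-\infty,z_0)$ and $K<0$ in $(z_0,z_1)$. The transform $\widehat K(\zeta)=\int_\R e^{\zeta z}K(z)\,dz$ satisfies $\widehat K(\zeta_1)>0=\widehat K(\zeta_0)$ for some $0<\zeta_1<\zeta_0<\zeta_*$.
\end{lem}

\begin{proof}
In $(-\infty,z_1)$ we have $\kappa G(m)K=G(U)\{2n(F/G)(U)-(2n-1)\kappa\}$. The expression in braces decreases strictly from $\kappa$ to $2nl_0-(2n-1)\kappa<0$, which gives $z_0$. The transform is continuous in $(0,\zeta_*)$. Since $K(-\infty)=1$, it tends to $+\infty$ as $\zeta\to0$. As $\zeta\to\zeta_*$, we have $e^{-\zeta z_0}\widehat K(\zeta)\to-\infty$. For $q<1$ this follows from the sign of $K$. For $q=1$ it holds because $-K$ is comparable to $e^{-\zeta_*z}$ at $+\infty$.
\end{proof}

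We extend $h$ to a $C^1$ function on $\R$ that is affine on $(-\infty,0]$ and on $[1,\infty)$.

\begin{prop}\label{prop:prof}
For every $\eta>0$ there is a profile $\omega$ such that $\|H-h\|_{C^1([-2,3])}<\eta$ and $H'\leq0$ outside $(0,1)$.
\end{prop}

\begin{proof}
Write $\cK\Phi(s)=\int_\R\Phi(s+z)K(z)\,dz$, so that $H'=-\cK(-\omega'')$. Approximate $-e^{-\zeta_1s}h'(s)$ uniformly on $[-3,4]$ by a polynomial, and add $((s-\frac12)/3)^{2k}$ with $k$ large. Since $h'<0$ outside $(0,1)$, we obtain a polynomial $\Pi$ of even degree that is positive outside $(0,1)$, and such that $e^{\zeta_1s}\Pi(s)$ is as close as we wish to $-h'$ on $[-2,3]$.

The operator $\cK$ maps $e^{\zeta_1x}x^i$ to $e^{\zeta_1s}(\widehat K(\zeta_1)s^i+\mbox{lower powers})$. Hence $\cK(e^{\zeta_1x}\Pi_1)=e^{\zeta_1s}\Pi$ for a polynomial $\Pi_1$ of even degree with positive leading coefficient. For large $A$, the function
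\[
\Phi_\infty(x)=e^{\zeta_1x}\Pi_1(x)+Ae^{\zeta_0x}
\]
is positive on $\R$. Because $\widehat K(\zeta_0)=0$, we still have $\cK\Phi_\infty=e^{\zeta_1s}\Pi$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $\Phi=\chi(\cdot-L)\Phi_\infty$. As $L\to\infty$, $\cK\Phi\to\cK\Phi_\infty$ uniformly on $[-2,3]$. By Lemma \ref{lem:K}, $\{\chi(s+z-L)-\chi(s+z_0-L)\}K(z)\geq0$ for all $z$. Therefore
\[
\cK\Phi(s)\geq\chi(s+z_0-L)\,e^{\zeta_1s}\Pi(s)\geq0\qquad\mbox{for }s\notin(0,1).
\]
Take $L$ large, put $\omega(x)=\omega_0-\int_{-\infty}^x(x-\xi)\Phi(\xi)\,d\xi$, and choose $\omega_0$ so that $H(0)=1$.
\end{proof}

We fix such a profile, with $\eta$ so small that $H(-1)>1$ and $H(2)<-1$. Then
\begin{align}\label{Hout}
H\geq1+c\ \mbox{ on }(-\infty,-1],\qquad H\leq-1-c\ \mbox{ on }[2,\infty).
\end{align}

\section{Location of positive solutions via sub and supersolutions}\label{sec:bar}

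We first choose $\delta$ small, and then $\e$ small depending on $\delta$. The constants $c,C$ do not depend on $\delta,\e,s$. Put $A_0=(M+2)/n$ and $w_1=\min\{\frac14,\frac\kappa{6nA_0}\}$. Define $x_\delta$ by $w(x_\delta)=w_1$, so that $x_\delta$ is of order $1/\delta$, and let $s_\delta=x_\delta-\delta^{-1/2}$.

\subsection{Barriers for the reduced equation}

\begin{prop}\label{prop:ode}
For small $\delta$, there are continuous families of nonincreasing Lipschitz functions $\underline v_s$ $(s\leq-1)$ and $\overline v_s$ $(2\leq s\leq s_\delta)$ with the following properties. Each is $C^2$ on an interval $[a_s,b_s]\ni s$ of length at most $C|\log\delta|$, and is constant on either side of it. For large $|s|$, the members of each family are translates of one another.
\begin{enumerate}
\item[(i)] $\underline v_s(a_s)\in(0,m)$, $\underline v_s'(a_s)=0>\underline v_s''(a_s+)$ and $\underline v_s(b_s)=0$. Moreover, $\cR_1[\underline v_s]\geq c\delta$ on $(-\infty,a_s)$ and on $[a_s,b_s]$.
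\item[(ii)] $\overline v_s(a_s)=1$, $\overline v_s(b_s)\geq c\delta$ and $\overline v_s'(b_s)=0<\overline v_s''(b_s-)$. Moreover, $\cR_{-1}[\overline v_s]\leq-c\delta$ on $[a_s,b_s]$ and on $(b_s,x_\delta+1]$.
\item[(iii)] $\underline v_{-1}<\overline v_2$. As $\delta\to0$, these two functions converge locally uniformly to $U(\cdot+1)$ and $U(\cdot-2)$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
We speak of the \textit{lower case} ($\tau=1$, $s\leq-1$) and the \textit{upper case} ($\tau=-1$, $s\geq2$).

\textit{Step 1: a correction of the potential.} For $0<t<m$, set
\[
P_s(t)=\kappa\{\tau-\omega(s+Z(t))\}g(t)+n\,\omega'(s+Z(t))\sqrt{2W(t)}.
\]
The substitution $t=U(z)$ gives $\int_0^mP_s=\kappa G(m)(\tau-H(s))$. By \eqref{Hout}, this is at most $-c$ in the lower case and at least $c$ in the upper case. In the lower case, $P_s$ is uniformly bounded by \eqref{Z}, and it converges locally uniformly as $s\to-\infty$. In the upper case, $P_s$ is uniformly bounded below, is bounded for bounded $s$, and tends to $+\infty$ locally uniformly as $s\to\infty$.

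Let $M_0$ be a large constant, which will be fixed in Step 3 independently of the number $\rho$ below. For small $\rho>0$ and all $s$, the integral $\int_\rho^{m-\rho}P_s$ is less than $-2M_0\rho-c$ in the lower case and greater than $2M_0\rho+c$ in the upper case. Hence there is $e_s\in C^1([0,1])$ such that, in the lower and the upper case respectively,
\begin{align*}
&e_s(0)>0>e_s(m),\quad e_s'>P_s\mbox{ on }[\rho,m-\rho],\quad e_s'>M_0\mbox{ on }[0,\rho]\cup[m-\rho,m];\\
&e_s(0)<0<e_s(m),\quad e_s'<P_s\mbox{ on }[\rho,m-\rho],\quad e_s'<-M_0\mbox{ on }[0,\rho]\cup[m-\rho,1].
\end{align*}
These conditions are open and convex. By a partition of unity, we may take $e_s$ continuous in $s$ and independent of $s$ for large $|s|$, with all inequalities holding by a uniform margin. Note that $e_s$ has constant sign on $[0,\rho]$ and on $[m-\rho,m]$. We also take $\rho$ so small that $W'$ is comparable to $g$ on $(0,\rho]$ and $W''>0$ on $[m-\rho,m]$.

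\textit{Step 2: the functions.} Let $E=W+\delta e_s$. In the lower case, $E>0$ on $[0,m-\rho]$ and $E(m)<0$. A zero $t_s\in(m-\rho,m)$ satisfies $m-t_s\geq c\sqrt\delta$, so that $E'(t)\leq-c(m-t)$ on $[m-\rho,t_s]$. In the upper case, $E>0$ on $[\rho,1]$ and $E(0)<0$. A zero $t_s\in(0,\rho)$ satisfies $t_s^{1+q}\geq c\delta$. Thus $g(t_s)\geq c\sqrt\delta$, and $E'(t)\geq ct$ on $[t_s,\rho]$. In both cases the zero is unique and simple.

Solve $v'=-\sqrt{2E(v)}$, $v(s)=m/2$, until $v$ reaches $t_s$ at one end and $0$ (lower case) or $1$ (upper case) at the other. Continue $v$ by constants. We have $E\geq c(t^2+\delta)$ near $0$ in the lower case, and $E\geq c((t-m)^2+\delta)$ near $m$ in the upper case. Together with the bounds on $E'$, this gives $b_s-a_s\leq C|\log\delta|$. As $\delta\to0$,
\begin{align}\label{xZ}
x=s+Z(v)+o(1),\qquad|v'|=\sqrt{2W(v)}+o(1),
\end{align}
uniformly in $s$ and for $v=v(x)$ in compact subsets of $(0,m)$. This proves the convergence in (iii).

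\textit{Step 3: the inequalities.} On $[a_s,b_s]$ we have $v''=E'(v)$, and hence
\[
\cR_\tau[v]=\delta\{e_s'(v)-B/w\},\qquad B=\kappa(\tau-\omega(x))g(v)+n\,\omega'(x)|v'|.
\]
Where $\rho\leq v\leq m-\rho$, \eqref{xZ} gives $B=P_s(v)+o(1)$. Also $w=1+o(1)$ there if $s$ is bounded above. For large positive $s$, $B/w\geq B/2$ exceeds $\max e_s'+1$. So the required inequality holds in this range.

Consider the remaining values of $v$. In the upper case, $B\geq-C$ and $w\geq w_1$. In the lower case, $w=1+o(1)$ and $B\leq C(1+x^+)g(v)$. If $v\geq m-\rho$, then $x\leq0$. If $v\leq\rho$, then $x\leq Z(v)+1$, by \eqref{xZ} and because $E\geq W$ on $[0,\rho]$. Thus $B\leq C$ by \eqref{Z}. For small $\delta$ these constants do not depend on $\rho$ or $M_0$, so a large $M_0$ gives the required inequality.

On the half-line where $v=t_s$, the inequality follows from the one at its endpoint, from the sign of $v''$ at that endpoint, and from the monotonicity of $w$.

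\textit{Step 4: the order.} Let $\underline x(t)$ and $\overline x(t)$ be the inverses of the strictly decreasing parts of $\underline v_{-1}$ and $\overline v_2$. By \eqref{xZ}, $\overline x-\underline x=3+o(1)$ on $[\rho,m-\rho]$. On the rest of their common domain, the signs of $e_{-1}$ and $e_2$ show that $\overline x-\underline x$ decreases for $t<\rho$ and increases for $t>m-\rho$. Hence $\overline x>\underline x$, and so $\underline v_{-1}<\overline v_2$.
\end{proof}

\subsection{The convex domain}

Here and in the next subsection, $O(\cdot)$ and $o(1)$ refer to $\e\to0$ with $\delta$ fixed. Let $j^2$ be the smallest Dirichlet eigenvalue of the unit ball of $\R^n$. Fix $0<R_1<j/\sqrt\beta<R_2$, with $R_1>j$ if $\beta<1$. Fix a smooth convex function $\vartheta_0\geq0$ that vanishes exactly on $(-\infty,0]$ and has $\vartheta_0(1)=R_2+1$. For $R\in[R_1,R_2]$ and $\ell=\e^{-3}$, define
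\begin{gather*}
r(x)=\e w(x)+R(1-e^{\e^2x}),\qquad\vartheta(x)=\vartheta_0(x-x_\delta)+\vartheta_0(-\ell-x),\\
\Omega=\{(x,y):x<x_\delta+1,\ |y|^2+\vartheta(x)^2<r(x)^2\}.
\end{gather*}
Then $\Omega\subset\{-\ell-1<x<x_\delta+1\}$. We call the parts $x<-\ell$ and $x>x_\delta$ the left and right \textit{caps}. Between them, $\Omega$ is the tube $|y|<r(x)$. For $x\leq x_\delta+1$ we have
\begin{align}\label{r}
c\e\leq r\leq C,\qquad r'=\e w'+O(\e^2),\qquad r''=O(\e),\qquad r''<0.
\end{align}
Moreover, $r\geq\e w$ for $x\leq0$, and $r/\e\to w$ in $C^\infty_{\rm loc}$. All estimates below are uniform in $R$.

\begin{lem}\label{lem:dom}
For small $\e$, the domain $\Omega$ is smooth and uniformly convex, and $R$ can be chosen so that $\lambda_\Omega=\beta$.
\end{lem}

\begin{proof}
The defining function $\sqrt{|y|^2+\vartheta^2}-r$ is convex, takes negative values, and is smooth near its zero set. So its gradient does not vanish on that set. Since $r''<0$, its Hessian is positive on every vector with nonzero $x$ component. A tangent vector $(0,\xi)$ satisfies $\xi\cdot y=0$, and on it the Hessian equals $|\xi|^2/r$.

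The domain lies in the cylinder $|y|<R+2\e$ and contains a cylinder of length $\ell/2$ and radius $R-o(1)$. Hence $\lambda_\Omega\to j^2/R^2$. Since $\lambda_\Omega$ is continuous in $R$, the intermediate value theorem applies.
\end{proof}

We fix this $R$, and we let $\lambda_\pm$ be the values of $\lambda$ in \eqref{scal} for $\tau=\pm1$.

\subsection{Barriers in the domain}

Let $v$ be one of the functions of Proposition \ref{prop:ode}, with the corresponding $\tau=\pm1$. Put $\alpha=w'v'-\kappa_\tau g(v)/n$ on $[a_s,b_s]$, and extend $\alpha$ continuously by constants. Wherever $0<v<1$, the same formula holds, and $\cR_\tau[v]=v''+n\alpha/w+f(v)$.

Mollify $\alpha$ at a small scale and shift it by a small constant, both depending only on $\delta$. This gives functions $\tilde\alpha$ that are continuous in $s$, bounded in $C^2$ uniformly in $s$, and constant on either side of $[a_s-1,b_s+1]$. Wherever $0<v<1$, they satisfy, by a margin depending only on $\delta$,
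\begin{align}
&\tilde\alpha<\alpha,\qquad v''+n\tilde\alpha/w+f(v)>0\qquad\mbox{in the lower case},\label{al}\\
&\tilde\alpha>\alpha,\qquad v''+n\tilde\alpha/w+f(v)<0\qquad\mbox{in the upper case}.\label{au}
\end{align}
With $s_\e=-\ell+\delta^{-1}$, define
\begin{align*}
\underline u_s&=\max\Big\{0,\ \underline v_s-\sqrt\e+\e\tilde\alpha\frac{|y|^2}{2r}-C_1\e(|y|^2+\vartheta^2)\Big\},&&s_\e\leq s\leq-1,\\
\overline u_s&=\min\Big\{1,\ \overline v_s+\sqrt\e+\e\tilde\alpha\frac{|y|^2}{2r}\Big\},&&2\leq s\leq s_\delta.
\end{align*}

\begin{lem}\label{lem:lift}
For a suitable $C_1$ and small $\e$, the functions $\underline u_s$ are lower barriers for $\lambda\leq\lambda_+$, and the $\overline u_s$ are upper barriers for $\lambda\geq\lambda_-$. Moreover, $\underline u:=\underline u_{-1}<\overline u:=\overline u_2$.
\end{lem}

\begin{proof}
Let $\chi$ be the second entry of the maximum or minimum. As $|y|\leq r$, we have $\chi=v\mp\sqrt\e+O(\e)$. This gives the order, and it shows that only points with $0<v<1$ need to be tested. At the endpoint of $[a_s,b_s]$ where $v'=0$, we replace $v$ by its continuation as a solution of $v''=E'(v)$. The resulting $\chi$ is $C^2$ and touches from the correct side.

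By \eqref{r}, $\Delta\chi=v''+n\e\tilde\alpha/r+O(\e)$. On bounded sets of $x$ we have $\e/r\to1/w$, which settles the upper case by \eqref{au}. In the lower case, $\alpha\leq C|w'|$ wherever $v>0$. So $\tilde\alpha<0$ at all such points with $x$ sufficiently negative, uniformly in $s$, and there $\e/r\leq1/w$. Thus $\e\tilde\alpha/r\geq\tilde\alpha/w-o(1)$ at all relevant points, and \eqref{al} applies.

On the lateral boundary, $\nu=(-r',y/r)(1+O(\e^2))$. Leaving aside the term with $C_1$, which has the favorable sign, we find
\[
\partial_\nu\chi+\lambda g(\chi)=\e\{-w'v'+\tilde\alpha+\kappa_\tau g(v)/n+o(1)\}=\e\{\tilde\alpha-\alpha+o(1)\}.
\]
This has the required sign.

On the caps, $v$ and $\tilde\alpha$ are constant. Only $\underline u_s$ must be tested on the left cap. There $r\geq R_1/2$, and $\nu$ is parallel to $(\vartheta\vartheta'-rr',y)$ with $r'=O(\e^2)$. Convexity gives $|\vartheta'|\geq\vartheta$ on the cap, so $\partial_\nu(|y|^2+\vartheta^2)\geq c$. The other terms of $\partial_\nu\chi+\lambda g(\chi)$ are $O(\e)$, and a large $C_1$ makes the sum negative.

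Only $\overline u_s$ must be tested on the right cap. There $0\leq y\cdot\nu\leq r$, so $\partial_\nu\chi\geq\e\min\{\tilde\alpha,0\}+O(\e^2)$. This suffices because $\min\{\tilde\alpha,0\}>\alpha=-\kappa_\tau g(v)/n$.
\end{proof}

\begin{prop}\label{prop:loc}
Let $u$ be a positive solution of \eqref{gp} with $\lambda\in[\lambda_-,\lambda_+]$.
\begin{enumerate}
\item[(i)] $u<\overline u$ in $\Oc$.
\item[(ii)] For problem \eqref{p} with $\beta<1$, also $u>\underline u$ in $\Oc$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Define $x'$ by $w(x')=2w_1$, so that $x_\delta-x'\geq c/\delta$. In $\{x\geq x'\}$, consider $\psi=\cosh(x-x_\delta)(1-A_0|y|^2/2)$. Then $-\Delta\psi-M\psi>0$. The $x$ component of $\nu$ lies in $[0,C\e\delta]$ for $x'\leq x\leq x_\delta$, and it is nonnegative on the right cap. Since $r\leq3w_1\e$, we obtain
\[
\partial_\nu\psi+\lambda\psi\geq\e\cosh(x-x_\delta)\{\kappa/n-3A_0w_1-C\delta-o(1)\}>0.
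\]
On the other hand, $-\Delta u-Mu\leq0$, and $\partial_\nu u+\lambda u\leq0$ because $u^q\geq u$. So $u/\psi$ attains its maximum over $\{x\geq x'\}$ on $x=x'$. It follows that $u\leq e^{-c/\delta}$ for $x\geq x_\delta-2\delta^{-1/2}$. By Proposition \ref{prop:ode}(ii), $u\leq\overline u_{s_\delta}$ in $\Oc$. Lemma \ref{lem:bar}(i) then gives $u<\overline u_2$.

(ii) The function $\underline u_{s_\e}$ is less than $m$ and vanishes for $x\geq-\ell+2\delta^{-1}$. By Lemma \ref{lem:bar}(i), it suffices to show that $u\to1$ uniformly in $\{x\leq-\ell+2\delta^{-1}\}$ as $\e\to0$.

Take any sequence of solutions with $\e\to0$, and translate by $\ell$ in $x$. Along a subsequence, the domains converge smoothly on bounded sets to the half-infinite tube $\Omega_\infty=\{|y|^2+\vartheta_0(-x)^2<R^2\}$. The solutions converge locally uniformly up to the boundary to a solution $u_\infty\leq1$ of the Neumann problem in $\Omega_\infty$. As $R_1>j$, the translated domains contain a fixed smooth domain $D$ with $\lambda_D<1$. Sweeping with small multiples of its first eigenfunction gives a uniform positive lower bound for $u$ at a point of $D$. So $u_\infty>0$ in $\overline{\Omega_\infty}$. Testing the equation with $\chi^2/u_\infty$, where $\chi=(1-x^+/k)^+$, we get
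\[
\int_{\Omega_\infty}(1-u_\infty^{p-1})\chi^2\leq\int_{\Omega_\infty}|\nabla\chi|^2\leq\frac Ck.
\]
Letting $k\to\infty$ yields $u_\infty\equiv1$.
\end{proof}

\section{The positive solution curve via the linearized problem}\label{sec:curve}

We use $\tau$ in place of $\lambda$ through \eqref{scal}, and we set
\[
\cS=\{(\tau,u):|\tau|\leq1,\ u\mbox{ solves \eqref{gp}},\ \underline u\leq u\leq\overline u\}.
\]
By Lemmas \ref{lem:reg} and \ref{lem:bar}, this set is compact, contains a solution for each $\tau$, and is relatively open in the set of all positive solutions with $|\tau|\leq1$. Linearization with respect to $(\tau,u)$ leads to the following problem for $(\mu,\phi)\in\R\times C^{2+\theta}(\Oc)$:
\begin{align}\label{tan}
\cL_u\phi=0\ \mbox{ in }\Omega,\qquad\cB_u\phi=-\frac{\e\delta\kappa}n\,\mu\,g(u)\ \mbox{ on }\partial\Omega.
\end{align}

\subsection{Two estimates}

Fix a small $\rho_*>0$ and a number $A_*>0$ such that $m-\rho_*>t_*$ and
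\[
f'+c\leq nA_*\leq\kappa g'-c,\qquad\kappa g-f\geq cg\qquad\mbox{in }(0,\rho_*].
\]
This is possible by (H3), or by $g'(0+)=\infty$ if $q<1$. By Proposition \ref{prop:ode}(iii), there is $L$, independent of $\delta$ and $\e$, such that $\underline u>m-\rho_*$ for $x\leq-L$ and $\overline u<\rho_*$ for $x\geq L$. Hence, for $(\tau,u)\in\cS$, the transition zone $Q_u=\{X\in\Oc:\rho_*\leq u\leq m-\rho_*\}$ is a nonempty subset of $\{|x|\leq L\}$.

\begin{lem}\label{lem:mp}
If $(\tau,u)\in\cS$ and $(\mu,\phi)$ solves \eqref{tan}, then $\max_{\Oc}\phi\leq C(\max_{Q_u}\phi^++\delta\mu^-)$.
\end{lem}

\begin{proof}
On each of the sets $D_+=\{u>m-\rho_*\}$ and $D_-=\{u<\rho_*\}$ we find a function $\psi$ with $c\leq\psi\leq C$, $\cL_u\psi>0$ and $\cB_u\psi\geq c\e$. On $D_+$, take $\psi=g(u)+c_1$ with $c_1>0$ small. Then
\[
\cL_u\psi=-g^2(f/g)'(u)-g''(u)|\nabla u|^2-c_1f'(u)>0,\qquad\cB_u\psi=\lambda c_1g'(u).
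\]
On $D_-\subset\{x>-L\}$, take $\psi=1-A_*|y|^2/2$. There $r\leq\e(1+C\delta)$. So $\cL_u\psi=nA_*-f'(u)\psi>0$ and $\cB_u\psi\geq\lambda g'(u)\psi-A_*r\geq c\e$.

Let $\Lambda>0$ be the maximum of $\phi/\psi$ over $\overline{D_\pm}$, and suppose that it is attained at a point outside $Q_u$. This point cannot lie in $\Omega$. On $\partial\Omega$ we obtain $0\geq\cB_u(\Lambda\psi-\phi)\geq c\e\Lambda-C\e\delta\mu^-$. The assertion follows.
\end{proof}

The next lemma is a form of the thin domain reduction of \cite{HR92}.

\begin{lem}\label{lem:thin}
Fix $\delta$ and an open interval $I\subset(-\infty,x_\delta)$, and let $\e\to0$ along a sequence. Suppose that $-\Delta\phi_\e=\mathsf a_\e$ in $\Omega$ and $\partial_\nu\phi_\e=\e\mathsf b_\e$ on $\partial\Omega$ for $x\in I$, where $\phi_\e,\mathsf a_\e,\mathsf b_\e$ are uniformly bounded over each compact subinterval. Then a subsequence of $\phi_\e$ converges to a function $\phi(x)$, uniformly over compact subintervals. If $\mathsf a_\e,\mathsf b_\e$ converge in the same sense to continuous functions $\mathsf a(x),\mathsf b(x)$, then $-(w^n\phi')'=w^n\mathsf a+nw^{n-1}\mathsf b$ in $I$.
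\end{lem}

\begin{proof}
Testing with $\chi(x)^2\phi_\e$, where $\chi\in C_c^\infty(I)$, gives $\int|\nabla\phi_\e|^2=O(\e^n)$ over each compact subinterval. Let $\bar\phi_\e(x)$ be the mean of $\phi_\e$ over the cross section. Since $r'=O(\e)$, the derivative $\bar\phi_\e'$ differs from the mean of $\partial_x\phi_\e$ by $O(\e)$ in $L^2_{\rm loc}$. So $\bar\phi_\e$ is bounded in $H^1_{\rm loc}(I)$, and a subsequence converges locally uniformly.

Now dilate a piece of the tube of length $\e$ by the factor $1/\e$. The resulting pieces are uniformly smooth. The dilated function has Dirichlet integral $O(\e)$, and its Laplacian and normal derivative are $O(\e^2)$. By Poincar\'e's inequality and the local boundedness estimate for the Neumann problem, its oscillation on the middle cross section is $O(\sqrt\e)$. This proves the convergence. Testing with $\chi(x)$ and dividing by $\e^n$ gives the limit equation.
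\end{proof}

\subsection{The reduced bifurcation equation}

Let $X_*=(-2,0)$. For $(\tau,u)\in\cS$ and a solution $(\mu,\phi)$ of \eqref{tan}, define $s$ and $\dot s$ by
\[
u(X_*)=U(-2-s),\qquad\phi(X_*)=|U'(-2-s)|\,\dot s.
\]
By Proposition \ref{prop:ode}(iii), $s\in(-2,3)$ is well defined for small $\delta$ and $\e$. It is a smooth function of $u$, and $\dot s$ is its derivative in the direction $\phi$.

\begin{prop}\label{prop:key}
Let $\eta>0$. If $\delta$ is small, and $\e$ is small depending on $\delta$, then for every $(\tau,u)\in\cS$ and every nonzero solution $(\mu,\phi)$ of \eqref{tan},
\begin{align}\label{key}
|\tau-H(s)|<\eta,\qquad\dot s\neq0,\qquad|\mu/\dot s-H'(s)|<\eta,\qquad\phi/\dot s>0\ \mbox{ in }Q_u.
\end{align}
\end{prop}

\begin{proof}
Nonzero solutions exist, because \eqref{tan} is a Fredholm problem of index $1$. We normalize them by $|\mu|+\|\phi\|_\infty=1$. Suppose that the assertion fails. Then there is a sequence $\delta\to0$, and for each of its terms there is a sequence of counterexamples with $\e\to0$. We pass to subsequences freely.

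\textit{Step 1: the limit $\e\to0$.} By Lemma \ref{lem:thin}, $u$ converges to a solution $v$ of \eqref{red} in $(-\infty,x_\delta)$ with $\underline v_{-1}\leq v\leq\overline v_2$. We keep the letters $\tau,\mu$ for their limits. Let $J=(-\infty,x_0)$, $x_0\leq x_\delta$, be the unbounded component of $\{v>0\}$. Over compact subintervals of $J$, the functions $g'(u)$ are bounded. So the lemma also shows that $\phi$ converges over $J$ to a function $\varphi$ with $|\varphi|\leq1$ and
\begin{align}\label{linred}
\varphi''+n\frac{w'}w\varphi'+\Big(f'(v)-\frac{\kappa_\tau}wg'(v)\Big)\varphi=\frac{\delta\kappa\mu}wg(v).
\end{align}

\textit{Step 2: the limit $\delta\to0$.} Let $\tau\to\tau_*$ and $\mu\to\mu_*$. The functions $v$ converge in $C^2_{\rm loc}$ to a solution $v_*$ of $v_*''=W'(v_*)$ between $U(\cdot+1)$ and $U(\cdot-2)$. Its behavior at $-\infty$ gives $v_*'^2=2W(v_*)$. If $v_*'$ were positive somewhere, $v_*$ would tend to $m$ at $+\infty$, which is excluded. Hence $v_*=U(\cdot-s_*)$ with $s_*\in[-1,2]$.

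On $(-\infty,s_*+z_1)$, the functions $\varphi$ converge locally uniformly to a bounded solution of $\varphi_*''=W''(v_*)\varphi_*$. Since $W''(m)>0$, the solutions that are bounded at $-\infty$ form a line. So $\varphi_*=-c_*U'(\cdot-s_*)$ for some $c_*\in\R$.

\textit{Step 3: decay.} We claim that, for some $\gamma>0$ independent of $\delta$ and some $m_\delta=m+O(\delta)$,
\begin{align}\label{decay}
\begin{aligned}
|v-m_\delta|+|v'|+|v''|&\leq Ce^{\gamma x}&&\mbox{for }x\leq0,\\
g(v)+|v'|+|v''|&\leq Ce^{-\gamma x}&&\mbox{for }0\leq x\leq\delta^{-1/2}+1.
\end{aligned}
\end{align}
Let $k_0=\kappa_\tau/(1+\delta\omega_0)$. By (H2), $k_0g-f$ has a unique zero $m_\delta$ in $[m-\rho_*,1]$, and $(k_0g-f)(t)/(t-m_\delta)\geq c$ in that interval. For $x\leq-L$, the bounded function $v-m_\delta$ thus solves a linear equation with a coercive zero order term and an exponentially decaying right-hand side. The maximum principle gives its decay. On $[L,4\delta^{-1/2}]$ we have $w=1+O(\sqrt\delta)$ and $v''+nw'v'/w\geq cv$. Hence $v\leq e^{-c(x-L)}+e^{-c(4\delta^{-1/2}-x)}$ there. The bounds on the derivatives follow from \eqref{red}.

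\textit{Step 4: $\tau_*=H(s_*)$.} Equation \eqref{red} gives
\[
\Big(\frac{v'^2}2-W(v)\Big)'=\frac\delta w\big\{\kappa(\tau-\omega)g(v)v'-n\,\omega'v'^2\big\}.
\]
Integrate over $(-\infty,\delta^{-1/2})$. The boundary terms are $o(\delta)$, by \eqref{decay} and $W(m_\delta)=O(\delta^2)$. Divide by $\delta$ and use dominated convergence. Since $\int_\R g(U)U'=-G(m)$, the result is $\tau_*=H(s_*)$.

\textit{Step 5: $\mu_*=c_*H'(s_*)$.} Differentiating \eqref{red} in $J$ and combining it with \eqref{linred}, we obtain
\begin{align}\label{wr}
\big(w^n(\varphi'v'-\varphi v'')\big)'=\delta w^n\Big\{\frac{\kappa\mu}wg(v)v'+\varphi\Big(n\Big(\frac{\omega'}w\Big)'v'+\frac{\kappa_\tau\omega'}{w^2}g(v)\Big)\Big\}.
\end{align}
We integrate from $-\infty$. There $\varphi'$ is bounded by \eqref{linred}, so the boundary term vanishes.

If $x_0>\delta^{-1/2}+1$, we stop at a point of $[\delta^{-1/2},\delta^{-1/2}+1]$ where $|\varphi'|\leq2$. The boundary term is then $o(\delta)$ by \eqref{decay}. Otherwise $v(x_0)=v'(x_0)=v''(x_0)=0$, so that $v'(x)=o(x_0-x)$. By the mean value theorem, $(x_0-x)|\varphi'(x)|$ is bounded along some sequence $x\uparrow x_0$. In this case we integrate up to $x_0$, and the boundary term is zero.

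Divide by $\delta$ and use \eqref{decay} again. The region $x>s_*+z_1$ contributes nothing in the limit, because $v',g(v)\to0$ there and $|\varphi|\leq1$. We arrive at
\[
-\kappa G(m)\mu_*+c_*\int_\R\big\{\kappa\,\omega'(s_*+z)g(U)|U'|-n\,\omega''(s_*+z)U'^2\big\}\,dz=0.
\]
By \eqref{H}, this is the claim.

\textit{Step 6: conclusion.} Choose a diagonal sequence of counterexamples. Along it, $u\to U(x-s_*)$ uniformly for bounded $x$. Hence the sets $Q_u$ and the point $X_*$ lie over a fixed compact subinterval of $(-\infty,s_*+z_1)$. Over this subinterval, $\phi\to-c_*U'(x-s_*)$ uniformly. Thus $s\to s_*$ and $\dot s\to c_*$.

If $c_*=0$, then $\mu_*=0$ by Step 5. Lemma \ref{lem:mp}, applied to $\pm(\mu,\phi)$, then gives $\|\phi\|_\infty\to0$, contrary to the normalization. So $c_*\neq0$, and Steps 4 and 5 show that \eqref{key} holds eventually. This is a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

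\begin{proof}[Proof of Theorem \ref{th3}]
Apply Propositions \ref{prop:prof} and \ref{prop:key} with a small number $\eta'$ in place of $\eta$. We also take $\e$ so small that $\lambda_+<\eta$. The domain has the required properties by Lemma \ref{lem:dom}.

By \eqref{key}, the linear form $\dot s$ is injective on the solution space of \eqref{tan}. As the index is $1$, this space is a line and the linearized operator is surjective. By the implicit function theorem, near each point of $\cS$ the solutions form a smooth curve $(\tau(s),u_s)$ parametrized by $s$. Along $\cS$,
\begin{align}\label{close}
|\tau(s)-h(s)|<2\eta',\qquad|\tau'(s)-h'(s)|<2\eta'.
\end{align}
The extended function $h$ takes the value $1$ only at $0$ and the value $-1$ only at $1$. So for small $\eta'$, the points of $\cS$ with $\tau=1$ have $s$ close to $0$, those with $\tau=-1$ have $s$ close to $1$, and $\tau'<0$ at all of them. Thus $\cS$ is a compact one-dimensional manifold whose boundary lies in $\{|\tau|=1\}$. It contains no loop, because $s$ is a local coordinate everywhere. Each component is therefore an arc over an interval $[s_-,s_+]$, with $\tau(s_-)=1$ and $\tau(s_+)=-1$.

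Next we determine the stability. Put $\phi=\partial_su_s$, which is positive in $Q_u$ by \eqref{key}. Green's formula gives
\begin{align}\label{green}
\gamma_1\Big(\int_\Omega\phi\varphi_1+\int_{\partial\Omega}\phi\varphi_1\Big)=-\lambda'(s)\int_{\partial\Omega}g(u)\varphi_1.
\end{align}
If $\lambda'(s)<0$, then Lemma \ref{lem:mp}, applied to $(-\tau',-\phi)$, shows that $\phi\geq0$ in $\Oc$. Hence $\gamma_1>0$. If $\lambda'(s)>0$, then $\gamma_1\neq0$ by \eqref{green}. If $\gamma_1$ were positive, testing \eqref{tan} with $\phi^+$ would give $\phi\leq0$, which is false in $Q_u$. Hence $\gamma_1<0$. This proves (ii).

In particular, all solutions in $\cS$ with $\tau=1$ are asymptotically stable. By Lemma \ref{lem:bar}(ii) there is only one of them, so $\cS$ is a single arc. We have $\tau=(2\lambda-\lambda_+-\lambda_-)/(\lambda_+-\lambda_-)$, and $s_-\to0$, $s_+\to1$ as $\eta'\to0$. An affine reparametrization therefore turns \eqref{close} into (i). Property (iii) holds by the definition of $s$.

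The arc is open and closed in the set of positive solutions with $\lambda\in[\lambda_-,\lambda_+]$, so it is a component. The maximal solution lies above a solution in $\cS$, and it lies below $\overline u$ by Proposition \ref{prop:loc}(i). So it belongs to $\cS$.

Finally, consider \eqref{p}. For all $\lambda\in[0,\lambda_+]$, the compact map $\cT_\lambda$ sends the bounded, closed, convex set $[\underline u,1]$ into itself. By the Leray--Schauder continuation principle (\cite{Br60}), its fixed points then contain a continuum that meets both $\lambda=0$ and $\lambda=\lambda_+$. For $\lambda=0$ the only positive solution is $u=1$. For $\lambda=\lambda_+$ the fixed point belongs to $\cS$, again by Proposition \ref{prop:loc}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Proposition \ref{prop:loc}, when $\beta<1$, every positive solution of \eqref{p} with $\lambda\in[\lambda_-,\lambda_+]$ lies between $\underline u$ and $\overline u$. Hence the arc $\cS$ of Theorem \ref{th3} is the whole positive solution set over this interval.
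\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
Choose $h$ in \eqref{h} with exactly $2k+1$ zeros, all simple, and take $\eta$ small. For $\lambda$ near $(\lambda_++\lambda_-)/2$, the equation $\lambda(s)=\lambda$ has exactly $2k+1$ roots. We have $\lambda'(s)<0$ at $k+1$ of them and $\lambda'(s)>0$ at the others. The corollaries now follow from Theorems \ref{th2} and \ref{th3}, respectively.
\end{proof}

\end{document}
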